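\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title[Loopless Gray codes for context-free languages]{Loopless Gray codes for context-free languages\\ and pattern-avoiding binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every context-free language has a Gray code with boundedly many breaks: there is a constant~$K$ such that, for every~$n$, the words of length~$n$ can be split into at most $K$ cyclic lists in which consecutive words differ in at most $K$ positions.
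If the language is unambiguous, then the lists can be generated in constant worst-case time per word, with $\cO(n)$ space and initialization time.
Both results persist when the letter counts are prescribed, or constrained by any Presburger formula.
In particular, we obtain a loopless algorithm for the binary trees that avoid any finite set of contiguous, non-contiguous or mixed tree patterns.
This answers a question of Gregor, M\"utze and Namrata, whose algorithm requires the patterns to be `friendly' and takes time~$\cO(n^2)$ per tree.
We also deduce that every context-free language is a finite union of languages that can be ordered with bounded edit distance, which Amarilli and Monet proved for regular languages.
\end{abstract}

\maketitle

\section{Introduction}

Listing all objects of a given kind and size is one of the basic algorithmic tasks in combinatorics.
Ideally, consecutive objects differ only slightly, so that the list is a \emph{combinatorial Gray code}~\cite{Mut}, and each object is computed from the previous one in constant worst-case time, so that the algorithm is \emph{loopless}~\cite{Ehr}.
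For words, a customary requirement is that the Hamming distance between consecutive words is bounded independently of their length~\cite{Wal}.
Many of the families for which such listings have been sought are context-free languages, among them Dyck words~\cite{RP}, Motzkin words, words avoiding given factors~\cite{BBPSV}, and encodings of various kinds of trees.
The constructions usually depend on special features of the family at hand.

Pattern-avoiding binary trees are a good example.
Rowland~\cite{Row} introduced contiguous tree patterns, and Dairyko, Pudwell, Tyner and Wynn~\cite{DPTW} introduced non-contiguous ones.
Gregor, M\"utze and Namrata~\cite{GMN} unified both notions as \emph{mixed} patterns.
Extending the loopless algorithm for all binary trees~\cite{LRR}, they generated the $n$-vertex trees that avoid a fixed set of patterns in time~$\cO(n^2)$ per tree, provided that each pattern satisfies three conditions called \emph{friendliness}.
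They asked whether efficient generation is possible without these conditions, even just for purely contiguous or purely non-contiguous patterns.

In this paper we show that no special features are needed: a grammar is enough.

\subsection{General methods for generation}

The existing frameworks for Gray codes apply to languages with a particular closure property.
This is the case for reflectable languages~\cite{LS}, bubble languages~\cite{RSW}, and the zigzag languages of Hartung, Hoang, M\"utze and Williams~\cite{HHMW}, from which friendliness originates.
There are also algorithms that work from an arbitrary specification, such as lexicographic enumeration from a grammar~\cite{Mak} and the constant amortized time algorithms of Mart\'inez and Molinero for decomposable classes~\cite{MM}.
These provide neither a minimal-change order nor constant worst-case delay.

The closest earlier work is due to Amarilli and Monet~\cite{AM}.
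They call a language \emph{orderable} if all its words can be arranged in a sequence with bounded Levenshtein distance between consecutive words.
They partition every regular language into the least possible finite number of orderable languages, and they enumerate each part with bounded delay.
Their sequences mix words of different lengths, their edits may shift the entire word, and their algorithm builds an ever-growing graph of words.
They name context-free languages as a direction for further research.

\subsection{Our results}

We prove that for every context-free language, the words of length~$n$ can be split into boundedly many cyclic Gray codes with bounded Hamming distance (Theorem~\ref{thm:gray}).
We are not aware of an earlier result of this kind even for regular languages.
For unambiguous languages, which include all regular and all deterministic context-free languages, we generate these codes looplessly in linear space (Theorem~\ref{thm:loopless}).
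Both theorems allow linear constraints on the letter counts that depend on input parameters, so they also cover families with fixed weight or fixed content.
A mild closure property guarantees that one list suffices (Theorem~\ref{thm:single}).
We also extend the finite partition into orderable languages from regular to context-free languages (Corollary~\ref{cor:order}).

For binary trees, we obtain a loopless algorithm for every finite set of mixed patterns, and more generally for every property expressible in monadic second-order logic (Theorem~\ref{thm:trees}).
For any single pattern, and for any set of friendly patterns, the result is one cyclic Gray code.

In general, neither the splitting into several lists nor the assumption of context-freeness can be dropped.
Nor can our changes be replaced by boundedly many of the rotations or slides used in~\cite{LRR,GMN} (Proposition~\ref{prop:limits}).
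The price of generality is that our constants are huge, so the algorithms are optimal only in their dependence on~$n$.

Moving parts of a parse tree to another place goes back to the proof of Parikh's theorem~\cite{Par}, and pumping is also the tool of~\cite{AM}.
The difficulty with Hamming distance is that such a move shifts all letters in between.
We therefore make a parse tree periodic from the bottom up, and only ever shift periodic stretches, by multiples of their period.
The resulting moves form a spanning forest, which we traverse by reverse search~\cite{AF}.
The periodic pieces are described by boundedly many integers, and this lets us take each step in constant time.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} collects definitions and standard tools.
Section~\ref{sec:cfl} contains the results on context-free languages, and Section~\ref{sec:trees} applies them to binary trees.
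Section~\ref{sec:limits} shows in which respects they cannot be improved, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Gray codes}

A \emph{cyclic $K$-Gray code} for a set of words of equal length lists each of them once, such that consecutive words, and also the last and the first word, differ in at most $K$ positions.
Our algorithms run on a random access machine with registers of $\cO(\log n)$ bits.
They keep the current word in an array, and visiting it takes unit time.
The language is always fixed, and `bounded' means bounded by a constant that does not depend on the input.

We use the following well-known traversal~\cite{Sek,Uno}.

\begin{lemma}
\label{lem:evenodd}
Walk depth-first through a rooted tree.
Visit each vertex of even depth on first arrival, and each vertex of odd depth just before leaving it for the last time.
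Then the walk makes at most three steps between consecutive visits, and the last visited vertex is the root or a child of the root.
\end{lemma}

\begin{proof}
Every step down to an even vertex is followed by a visit, and every step up from an odd vertex is preceded by one.
Any other step ends at an odd vertex, so the next step is of one of these two kinds.
The final step, if there is any, goes up from a child of the root.
\end{proof}

\subsection{Parse trees and pumps}

We ignore the empty word.
All rules of our grammars have the form
\[ \rho=(X\to x_0X_1x_1\cdots X_kx_k),\qquad k\le 2, \]
where $X$ and the $X_i$ are nonterminals, the $x_i$ are words of terminals, and some $x_i$ is nonempty if $k\le 1$.
Chomsky normal form is of this kind, and conversion to it preserves unambiguity.

A \emph{parse tree} of \emph{type}~$X$ is a tree $T=\rho(T_1,\dots,T_k)$, with root labeled by a rule~$\rho$ as above and with subtrees~$T_i$ that are parse trees of type~$X_i$.
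Its \emph{yield} and its \emph{code} are the words
\[ y(T):=x_0\,y(T_1)\,x_1\cdots y(T_k)\,x_k,\qquad \beta(T):=\rho\,x_0\,\beta(T_1)\,x_1\cdots\beta(T_k)\,x_k, \]
where rules are treated as additional symbols.
Its \emph{content} $\psi(T)$ is the vector that counts how often each rule is used.
The content determines the length of the yield, and a tree whose yield has length~$n$ has fewer than $2n$ nodes.

We identify the nodes of~$T$ with the positions of the rule symbols in~$\beta(T)$, so they are ordered in preorder.
A \emph{subtree} $T|\nu$ consists of a node~$\nu$ and all its descendants.
No code is a proper prefix of another code.
Hence $T|\nu=T'$ if and only if $\beta(T')$ occurs in~$\beta(T)$ at position~$\nu$.

Let $\nu'$ be a proper descendant of~$\nu$ such that $T|\nu$ and~$T|\nu'$ have the same type.
Removing $T|\nu'$ from~$T|\nu$ leaves a tree~$\pi$ with a hole, called a \emph{pump}, and its nodes form an \emph{occurrence} of~$\pi$ in~$T$.
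We write $\pi[T']$ for the result of filling the hole with~$T'$.
We have $y(\pi[T'])=u\,y(T')\,v$ for two words $u,v$, not both empty, called the \emph{left} and \emph{right word} of~$\pi$.
Deleting an occurrence of~$\pi$, or replacing it by $j$ nested copies~$\pi^j$, gives another parse tree of the same type.

\subsection{Presburger arithmetic}

A subset of~$\N^k$ is \emph{definable} if it is first-order definable in $(\N,+,<)$, and a partial function is definable if its graph is.
By quantifier elimination, every definable set is a Boolean combination of linear inequalities and congruences.
The definable sets are exactly the finite unions of \emph{linear sets} $g_0+\N g_1+\dots+\N g_t$ with $g_i\in\N^k$~\cite{GS}.
The union can be taken to be disjoint, with linearly independent \emph{periods} $g_1,\dots,g_t$ in each linear set~\cite{ES}.

\begin{lemma}
\label{lem:eval}
A fixed definable function can be evaluated in time~$\cO(1)$ on arguments of $\cO(\log n)$ bits.
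\end{lemma}

\begin{proof}
Consider one of the linear sets that make up the graph.
If an integer combination of its periods vanishes in the argument coordinates, then it also vanishes in the value coordinates, since otherwise the graph would have two points with the same argument.
So on the projection of this linear set, the function agrees with a rational affine map.
The projection is definable, so membership in it is decided by a fixed number of inequalities and congruences.
\end{proof}

\section{Generating context-free languages}
\label{sec:cfl}

Let $L$ be a context-free language over an alphabet~$\Sigma$, and let $C\subseteq\N^\Sigma\times\N^k$ be definable.
For $n\ge1$ and a vector of parameters $p\in\N^k$, let $L(n,p)$ be the set of words of length~$n$ in~$L$ whose vector~$c$ of letter counts satisfies $(c,p)\in C$.
The trivial constraint gives all words of length~$n$, and the constraint $c=p$ gives the words with prescribed letter counts.
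In algorithmic statements, the entries of~$p$ have $\cO(\log n)$ bits.

The next two theorems are our main results.

\begin{theorem}
\label{thm:gray}
For every context-free language~$L$ and every definable constraint~$C$, there is a constant~$K$ such that each set $L(n,p)$ is a disjoint union of at most $K$ sets that have cyclic $K$-Gray codes.
These codes can be generated with polynomial delay in polynomial space.
\end{theorem}

\begin{theorem}
\label{thm:loopless}
If $L$ is unambiguous, then such Gray codes can be generated in worst-case time~$\cO(1)$ per word, using $\cO(n)$ space and $\cO(n)$ time for initialization.
\end{theorem}

We fix a grammar for~$L$.
The letter counts of~$y(T)$ are a linear function of~$\psi(T)$.
So there is a definable set~$C'$ such that $L(n,p)$ is the set of yields of
\[ Y(n,p):=\{T\mid T\text{ has the start symbol as its type},\ |y(T)|=n,\ (\psi(T),p)\in C'\}. \]
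Our construction works for an arbitrary definable~$C'$.

\subsection{Moving pumps}

Let $h$ be the number of nonterminals.
A pump is \emph{small} if it has at most $b:=h2^{h+1}$ nodes.
Let $M$ be the number of small pumps, and let $\Lambda$ be a positive common multiple of the lengths of all their nonempty left and right words.

\begin{lemma}
\label{lem:many}
For every~$k$, every sufficiently large parse tree has $k$ disjoint occurrences of small pumps.
\end{lemma}

\begin{proof}
Call a node of~$T$ \emph{heavy} if its subtree has at least $2^h$ nodes, and \emph{light} otherwise.
The heavy nodes form a tree~$W$, and $T$ has at most $2^{h+1}|W|$ nodes.
The subtree of~$T$ at a leaf of~$W$ has fewer than $2^{h+1}$ nodes.
It contains a downward path with $h+1$ nodes, hence a repeated type, and hence a small pump.
So we are done if $W$ has at least $k$ leaves.

Otherwise, all but at most $2k$ nodes of~$W$ have exactly one heavy child, and these nodes form at most $2k$ paths.
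If $W$ is large enough, then these paths contain $k$ disjoint segments of $h$ nodes each.
Among the nodes of a segment and the heavy child of its last node, two have the same type.
The pump between them consists of nodes of the segment and their light subtrees, so it is small.
The $k$ occurrences found in this way are disjoint.
\end{proof}

All our bounds on Hamming distances come from the following observation.
A word has \emph{period~$\Lambda$} if any two of its letters at distance~$\Lambda$ agree.

\begin{lemma}
\label{lem:shift}
Let $w=x_0z_1x_1\cdots z_tx_t$ and $w'=x'_0z_1x'_1\cdots z_tx'_t$ have the same length.
Suppose that every $z_i$ has period~$\Lambda$, and that $|x_i|\equiv|x'_i|\pmod\Lambda$ for all~$i$.
Then $w$ and~$w'$ differ in at most $(t+1)g$ positions, where $g:=|x_0\cdots x_t|$.
\end{lemma}

\begin{proof}
The starting positions of~$z_i$ in~$w$ and~$w'$ differ by a multiple of~$\Lambda$, and by at most~$g$.
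So the words agree where the two copies of~$z_i$ overlap, and the overlap misses at most $g$ positions of~$z_i$ in~$w$.
\end{proof}

A \emph{scheme} is a parse tree~$\sigma$ together with $m\ge0$ disjoint occurrences of small pumps, called \emph{marks}, which are numbered in preorder.
For a vector $a=(a_1,\dots,a_m)$ of positive integers, the \emph{instance} $\sigma[a]$ is obtained by replacing the pump~$\pi_i$ at the $i$th mark by~$\pi_i^{a_i}$, for all~$i$.
Its content is an affine function of~$a$, and its yield has the form
\begin{equation}
\label{eq:blocks}
y(\sigma[a])=x_0\,z_1^{a_{i_1}}x_1\cdots z_t^{a_{i_t}}x_t,\qquad t\le 2m.
\end{equation}
Here the $z_j$ are the nonempty left and right words of the marks, and the \emph{gaps}~$x_j$ do not depend on~$a$.
Each \emph{block} $z_j^{a_{i_j}}$ has period~$\Lambda$.
The code $\beta(\sigma[a])$ is likewise a concatenation of fixed words and of powers of fixed words with exponents~$a_i$.

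We record a consequence of Lemma~\ref{lem:shift}.
\begin{itemize}
\item[($*$)] If $d\in\Lambda\Z^m$ and the yields of $\sigma[a]$ and $\sigma[a+d]$ have the same length, then their Hamming distance is bounded in terms of $\sigma$ and~$d$.
\end{itemize}
Indeed, in each block we keep the smaller of the two exponents and count the surplus as part of an adjacent gap.

Call a scheme \emph{simple} if no two of its marks carry the same pump.
A simple scheme has at most $M$ marks.

\begin{lemma}
\label{lem:compress}
There is a constant $s\ge1$ with the following property.
For every simple scheme~$\sigma$ there are a scheme~$\sigma^*$ with at most $s$ nodes and an affine map $a\mapsto a^*$ such that, for all~$a$, the instances $\sigma[a]$ and $\sigma^*[a^*]$ have the same type and content, and the Hamming distance of their yields is bounded in terms of~$\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:many}, we can choose $s$ so that every tree with more than $s$ nodes has $Mb+M(2M+1)^2\Lambda+1$ disjoint occurrences of small pumps.
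We use induction on the number of nodes of~$\sigma$.
If it is at most~$s$, then we take $\sigma^*:=\sigma$.

Otherwise, at most $Mb$ of these occurrences meet a mark.
Each remaining occurrence has its left word inside one gap of~\eqref{eq:blocks}, and its right word inside one gap; empty words are assigned to~$x_0$.
There are at most $2M+1$ gaps.
Hence some $\Lambda+1$ of the remaining occurrences agree in their pump~$\pi$ and in both gaps.
Delete $\Lambda$ of them.
If no mark carries~$\pi$, then mark the one that is left and give it exponent~$1$.
In either case, add $\Lambda$ to the exponent of the mark that carries~$\pi$.

We obtain an instance of a simple scheme with fewer nodes, and it has the same type and content as~$\sigma[a]$.
The blocks of~\eqref{eq:blocks} are still present, if we count all inserted letters as part of the gaps.
Each gap loses a multiple of~$\Lambda$ letters and gains a multiple of~$\Lambda$ letters.
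By Lemma~\ref{lem:shift}, the Hamming distance of the two yields is bounded in terms of~$\sigma$.
We finish by applying induction to the new scheme.
\end{proof}

\subsection{Normal trees}

A parse tree is \emph{normal} if it is a subtree of an instance of a scheme with at most $s$ nodes.
Every subtree of a normal tree is normal, and so is every tree with one node.

\begin{lemma}
\label{lem:finite}
The normal trees are exactly the instances of a finite set~$\cS$ of schemes.
\end{lemma}

\begin{proof}
Let $\sigma$ have at most $s$ nodes, and let $\nu$ be a node of~$\sigma[a]$.
If $\nu$ comes from an unmarked node of~$\sigma$, then the subtree at~$\nu$ is an instance of the part of~$\sigma$ at that node.
Otherwise $\nu$ lies in a copy of a marked pump~$\pi$.
If the hole of this copy is not below~$\nu$, then the subtree at~$\nu$ has at most $b$ nodes, and we regard it as a scheme without marks.
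In the remaining case, let $\pi'$ be the part of the copy at and below~$\nu$, and let $\sigma'$ be the part of~$\sigma$ below the mark.
The subtree at~$\nu$ is an instance of~$\pi'[\sigma']$, or of $\pi'[\pi[\sigma']]$ with $\pi$ marked.
In all cases the new scheme has at most $s+b$ nodes, and all of its instances are subtrees of instances of~$\sigma$.
\end{proof}

Let $Q$ be the set of parse trees all of whose proper subtrees are normal.
It contains the normal trees.
It consists of the instances of the finite set~$\cS'$ of schemes $\rho(\sigma_1,\dots,\sigma_k)$ with $\sigma_i\in\cS$.

A \emph{descriptor} is a pair $(\sigma,a)$ with $\sigma\in\cS\cup\cS'$, and it describes the tree $\sigma[a]\in Q$.
Fix an order on~$\cS\cup\cS'$ in which the members of~$\cS$ come first.
We compare descriptors first by~$\sigma$ and then lexicographically by~$a$.
This is a well-order, and the \emph{name} of a tree in~$Q$ is its least descriptor.
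A tree in~$Q$ is normal if and only if the scheme in its name belongs to~$\cS$.

We encode descriptors as integer vectors of a fixed dimension, and we call a relation or function on~$Q$ definable if it is definable in terms of names.

\begin{lemma}
\label{lem:definable}
The map from descriptors to names is definable, as are the following functions of $q\in Q$:
its content, and the $i$th letter of its yield;
for a node~$\nu$, the subtree~$q|\nu$, the last node of this subtree, and the position at which its yield starts within~$y(q)$.
\end{lemma}

\begin{proof}
Consider a concatenation of fixed words and of powers~$z^{a_j}$ of fixed words.
The boundaries of the factors are affine functions of~$a$.
Within a power~$z^{a_j}$, the symbol at a position and the number of terminals before it are determined by the quotient and remainder of a division by~$|z|$.
So the $i$th symbol of $y(\sigma[a])$ and of~$\beta(\sigma[a])$, and the number of terminals before position~$i$ in~$\beta(\sigma[a])$, are definable functions of~$(a,i)$.
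By quantifying over positions, we can express that two descriptors have the same code, or that the code of one occurs at position~$\nu$ in the code of the other.
The order on descriptors is definable, and all claims follow.
\end{proof}

We now define a rooted forest~$\cH$ on~$Q$ whose roots are the normal trees.
Let $q\in Q$ be non-normal, with name~$(\sigma,a)$.

\textbf{Case (a):} There are marks $i<j$ with the same pump and with $a_i>\Lambda$.
Take the least such pair, subtract $\Lambda$ from~$a_i$, and add $\Lambda$ to~$a_j$.
The resulting instance of~$\sigma$ is the parent of~$q$.

\textbf{Case (b):} There is no such pair.
Then every mark, except for the last one carrying its pump, has exponent at most~$\Lambda$.
Replacing these marks by the corresponding numbers of unmarked copies exhibits $q$ as an instance of a simple scheme, which comes from a finite set.
The parent of~$q$ is the normal tree that Lemma~\ref{lem:compress} assigns to this instance.

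In both cases the parent lies in~$Q$ and has a smaller name, so $\cH$ is indeed a forest.
The parent has the same type and content as~$q$, and by~($*$) and Lemma~\ref{lem:compress} their yields have bounded Hamming distance.
The parent function is definable, as it is a finite case distinction between affine maps, followed by taking the name.

\subsection{A spanning forest}

We extend $\cH$ to a forest~$\cF$ on all parse trees.
If $T$ is not normal, then its \emph{pivot} is the last node~$\nu$ in preorder for which $T|\nu$ is not normal.
All proper descendants of~$\nu$ come later, so $T|\nu\in Q$.
The parent of~$T$ in~$\cF$ is obtained by replacing $T|\nu$ with its parent in~$\cH$.

After this replacement, all nodes after~$\nu$ still have normal subtrees.
So either the tree has become normal, or the pivot has moved to an earlier position, or the pivot stays and the name of its subtree has decreased.
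Hence $\cF$ is a forest whose roots are the normal trees.
Adjacent trees have the same type and content, and their yields have bounded Hamming distance.
In particular, $Y(n,p)$ is a union of components of~$\cF$.

It remains to connect the normal trees.
For this we use a test set in the sense of Graver~\cite{Gra}.

\begin{lemma}
\label{lem:top}
There is a rooted forest~$\cG$ on the normal trees in~$Y(n,p)$ that has boundedly many roots, and in which the yields of adjacent trees have bounded Hamming distance.
The parent of a tree is a definable function of the tree, $n$ and~$p$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\cS$ and a residue class of exponent vectors modulo~$\Lambda$.
Consider the triples $(a,n,p)$ such that $a$ lies in this class and $(\sigma,a)$ is the name of a tree in~$Y(n,p)$.
They form a definable set, which we write as a finite union of linear sets.

Consider one of these linear sets, with periods $g_1,\dots,g_t$.
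The $a$-part of each period is divisible by~$\Lambda$.
Let $\Gamma$ be the lattice of all $\gamma\in\Z^t$ for which $\sum\gamma_ig_i$ vanishes in the coordinates~$(n,p)$, and let $d(\gamma)$ be the $a$-part of this sum.
By Gordan's lemma, the intersection of~$\Gamma$ with each closed orthant is a finitely generated monoid.
Let $D_\sigma$ be the finite set of all lexicographically negative vectors~$d(\gamma)$, where $\gamma$ ranges over such generators for all orthants, all linear sets and all residue classes.

Let $r\in Y(n,p)$ be normal, with name~$(\sigma,a)$.
Its parent is $\sigma[a+d]$, where $d\in D_\sigma$ is least such that $(\sigma,a+d)$ is the name of a tree in~$Y(n,p)$.
If there is no such~$d$, then $r$ is a root.
This function is definable and decreases names, and the distance is bounded by~($*$).

Suppose that $(a,n,p)$ and $(a',n,p)$ lie in the same linear set, with coefficient vectors $\lambda,\lambda'\in\N^t$, and that $a'$ is lexicographically smaller than~$a$.
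Write $\lambda'-\lambda\in\Gamma$ as a sum of generators from one orthant.
For at least one summand~$\gamma$, the vector~$d(\gamma)$ is lexicographically negative.
The vector $\lambda+\gamma$ lies coordinatewise between $\lambda$ and~$\lambda'$, so it is nonnegative.
Therefore $(a+d(\gamma),n,p)$ belongs to the linear set, and $\sigma[a]$ is not a root.
It follows that for given $n$ and~$p$, each linear set contributes at most one root.
\end{proof}

Let $\cF^*$ be the forest on~$Y(n,p)$ in which non-normal trees have their parent from~$\cF$, and normal trees have their parent from~$\cG$.
There is a constant~$K_0$ such that $\cF^*$ has at most $K_0$ roots, and the yields of adjacent trees differ in at most $K_0$ positions.

\subsection{Proof of Theorem~\ref{thm:gray}}

\begin{proof}
For $w\in L(n,p)$, let $\operatorname{dep}(w)$ be the least depth in~$\cF^*$ of a tree with yield~$w$.
At most $K_0$ words have depth~$0$.
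Every other word~$w$ is within distance~$K_0$ of a word in~$L(n,p)$ of smaller depth, namely the yield of the parent of an optimal tree.
Choose the lexicographically least such word as the parent of~$w$.
This gives a forest on~$L(n,p)$ with at most $K_0$ components, and Lemma~\ref{lem:evenodd} turns each component into a cyclic $3K_0$-Gray code.

For the algorithm, we first compute $\operatorname{dep}(w)$ in polynomial time.
Following the parent function of~$\cF$ from $T=\rho(T_1,\dots,T_k)$ first takes $T_k$ to its root~$r_k$, then $T_{k-1}$ to its root~$r_{k-1}$ if $k=2$, and finally takes $\rho(r_1,\dots,r_k)$ to its root in~$\cH$.
The depth of~$T$ in~$\cF$ is the sum of the lengths of these phases.
Only polynomially many trees in~$Q$ have fewer than $2n$ nodes.
So dynamic programming computes, for each factor of~$w$ and each normal tree~$r$, the least depth of a tree with this yield in the component of~$\cF$ rooted at~$r$.
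Adding depths in~$\cG$ gives $\operatorname{dep}(w)$, and it also decides whether $w\in L(n,p)$.

A word has only polynomially many words within distance~$K_0$.
So its parent, first child and next sibling can be found in polynomial time.
The walk of Lemma~\ref{lem:evenodd} needs only these operations and the parity of the current depth.
\end{proof}

\subsection{Efficient implementation}

Now let the grammar be unambiguous, so that $Y(n,p)$ and $L(n,p)$ are in bijection.
By Lemma~\ref{lem:evenodd}, it suffices to walk depth-first through~$\cF^*$ in constant time per step.

Call a node of a parse tree \emph{active} if its subtree is normal and has a child in~$\cH$.
The \emph{agenda} of~$T$ is the list, in preorder, of the active nodes after its pivot.
If $T$ is normal, then its agenda lists all active nodes.

\begin{lemma}
\label{lem:children}
The children of~$T$ in~$\cF$ are exactly the trees obtained by replacing $T|\nu$ with one of its children in~$\cH$, where $\nu$ is the pivot of~$T$ or lies on its agenda.
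The new tree has pivot~$\nu$.
\end{lemma}

\begin{proof}
After such a replacement, the subtree at~$\nu$ is a non-normal member of~$Q$, and the subtrees at the nodes following it are unchanged and normal.
So the new tree has pivot~$\nu$ and parent~$T$.
Conversely, let $T'$ be a child of~$T$ with pivot~$\nu$.
All nodes of~$T$ after~$\nu$ have normal subtrees.
If $T|\nu$ is not normal, then $\nu$ is the pivot of~$T$.
Otherwise $\nu$ is active and lies on the agenda.
\end{proof}

\medskip
\noindent\textbf{Algorithm W} (Walk)\textbf{.}
Given a root of~$\cG$, this algorithm walks through its component of~$\cF^*$.
At every step it updates the array and the parity of the depth, and it visits words as in Lemma~\ref{lem:evenodd}.
\begin{enumerate}[label={\bfseries W\arabic*.},leftmargin=12mm]
\item{} [Main] Walk depth-first through the component of~$\cG$.
At the start, and after every downward step, call W2 on the list of all active nodes of the current tree.
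\item{} [Scan a list $A$] While $A$ is nonempty, do the following.
Let $\nu$ be its first node, and let $A'$ be the list~$A$ without $\nu$ and its descendants.
Call W3 on~$(\nu,A')$, and then delete $\nu$ from~$A$.
\item{} [Tour $(\nu,A')$] Walk depth-first through the component of~$\cH$ whose root is the current subtree at~$\nu$.
At every step, replace the subtree at~$\nu$ by the tree just reached.
After every downward step, call W2 on the list of active proper descendants of~$\nu$, followed by~$A'$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:loopless}]
Each call of W3 restores the tree it started with.
By induction, each call of W2 receives the agenda of the current tree.
By Lemma~\ref{lem:children}, that call handles the children obtained at nodes of the agenda.
The remaining children are obtained at the pivot, or in~$\cG$ if the tree is normal, and they are handled by the calling W3 or W1, respectively.
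So the algorithm performs a depth-first walk through a component of~$\cF^*$.
It remains to implement it, which we do without storing the current parse tree.

\emph{Steps.}
Order siblings in $\cH$ and~$\cG$ by their names.
As the parent functions are definable, so are the first child and the next sibling.
By Lemma~\ref{lem:eval}, the walks in W1 and W3 therefore need only $\cO(1)$ registers each, and $\cO(1)$ time per step.
For two adjacent trees, the at most $K_0$ positions where their yields differ, and the letters there, are definable by Lemma~\ref{lem:definable}.
Hence the array is updated in time~$\cO(1)$, provided that W3 knows the name of the subtree at~$\nu$ and the offset of its yield in the array.

\emph{Lists.}
We represent a nonempty list by a \emph{cell} $(q,o,\nu,f)$.
Here $q\in Q$ is a tree given by its name, $o$ is the offset of its yield in the array, $\nu$ is an active node of~$q$, and $f$ points to another cell or is null.
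The cell stands for the active nodes of~$q$ from~$\nu$ onwards, followed by the list at~$f$.
When a cell is created after a step to~$q$, the tree~$q$ is a subtree of the current tree.
A later replacement at a node~$\mu$ preserves the length of the yield, and the list passed on contains only nodes that come after the whole subtree at~$\mu$.
So the subtrees and offsets of the nodes represented by a cell are correct whenever the cell is used.

Being an active node of~$q$ is a definable property.
So are the first active node after~$\nu$, and the first active node after the subtree at~$\nu$.
To delete the first node of a list, with or without its descendants, we advance~$\nu$ accordingly in a local copy of the cell.
If $q$ has no further active node, then we copy the cell at~$f$ instead.
To prepend the active proper descendants in W3, if there are any, we create one cell that points to~$A'$.
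Lemma~\ref{lem:definable} supplies the name and offset of the subtree at the first node of a list.
All of these operations take time~$\cO(1)$.

\emph{Time.}
A call of W3 begins with a downward step, as $\nu$ is active, and it ends with an upward step.
When W2 is entered or resumed, it calls W3 or returns within time~$\cO(1)$.
When it returns, the caller makes a step immediately, unless the entire walk has ended.
So consecutive steps are separated by time~$\cO(1)$.

\emph{Space and initialization.}
Each unfinished call holds $\cO(1)$ registers and cells.
Pointers lead only to cells~$A'$ of unfinished calls of W3, and those cells are never modified.
Nested calls of W3 work at strictly later nodes of the current tree, so there are fewer than $2n$ of them.
Finally, the at most $K_0$ roots of~$\cG$ are definable functions of~$(n,p)$.
We write the yield of each into its own array at the start, in total time~$\cO(n)$, and we switch arrays between the components.
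\end{proof}

\subsection{Single lists and orderable languages}

In this section there is no constraint on the letter counts.

\begin{theorem}
\label{thm:single}
Let $L'$ be a context-free language of nonempty words, let $u,v$ be words that are not both empty, and let $L=\bigcup_{j\ge0}u^jL'v^j$.
Then there is a constant~$K$ such that for every~$n$, the words of length~$n$ in~$L$ have a single cyclic $K$-Gray code.
If $L'$ is unambiguous and the union is disjoint, then the code can be generated within the bounds of Theorem~\ref{thm:loopless}.
\end{theorem}

The first statement applies to every context-free language with $uLv\subseteq L$, by taking for~$L'$ its nonempty words.

\begin{proof}
We use a grammar for~$L'$, and we consider the pairs~$(j,T)$ where $T$ is a parse tree of start type and $u^jy(T)v^j$ has length~$n$.
Applying the parent function of~$\cF$ to~$T$ leads to a pair~$(j,r)$ with $r$ normal.
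We replace $\cG$ by a single tree on the latter pairs.

Let $(\sigma,a)$ be the name of~$r$.
Suppose that $a_i>\Lambda|uv|$ for some~$i$, and take the least such~$i$.
Let $\ell$ be the total length of the left and right word of the $i$th mark.
The parent of~$(j,r)$ is $(j+\Lambda\ell,r')$, where $r'$ is obtained by subtracting $\Lambda|uv|$ from~$a_i$.
The words $y(r)$ and $u^{\Lambda\ell}y(r')v^{\Lambda\ell}$ have the same length, and by Lemma~\ref{lem:shift} they have bounded Hamming distance.

If there is no such~$i$, then $r$ has bounded size, and we call the pair \emph{low}.
Let the root be the pair with largest~$j$, with ties broken by the name of~$r$.
It is low, and we make it the parent of every other low pair~$(j,r)$.
The two words share the prefix~$u^j$ and the suffix~$v^j$, so they differ in at most $|y(r)|$ positions.

Thus the words of length~$n$ form a connected graph when we join those at bounded distance, and Lemma~\ref{lem:evenodd} applies to a spanning tree of this graph.
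Under the additional assumptions, the pairs~$(j,T)$ are in bijection with the words.
The new parent function is definable, so Algorithm~W applies, with W2 called at offset~$j|u|$.
\end{proof}

\begin{corollary}
\label{cor:order}
Every context-free language is a disjoint union of finitely many orderable languages.
\end{corollary}

\begin{proof}
The cyclic lists in the proof of Theorem~\ref{thm:gray} start at the yields of the roots of~$\cG$.
For each such word, over all lengths, select the least name of a root with this yield.
The selected names form a definable set with boundedly many members for each length.
For each scheme, write the exponent vectors as a disjoint union of linear sets with independent periods.
Every period increases the length, so two independent periods would give unboundedly many names of one length.
Hence each linear set is a point or a ray.

Along a ray, each word is obtained from the previous one by inserting boundedly many letters.
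Each cyclic list ends at bounded distance from its first word.
So concatenating the lists along a ray orders their union.
What remains is a finite language, which is trivially orderable.
\end{proof}

\section{Generating pattern-avoiding binary trees}
\label{sec:trees}

\subsection{Tree patterns and regular sets}

For a nonempty binary tree~$T$, we write $T^-$ and~$T^+$ for the left and right subtree of its root.
The \emph{Dyck word} of~$T$ is $\delta(T):=1\,\delta(T^-)\,0\,\delta(T^+)$, where the empty tree has the empty word.
To \emph{delete} a vertex with at most one child means to remove it and to put its child, if any, in its place.
The inverse operation is an \emph{insertion}.

A \emph{tree pattern}~\cite{GMN} is a pair~$(P,e)$, where $P$ is a binary tree and $e$ assigns $0$ or~$1$ to each non-root vertex.
An occurrence in~$T$ maps the vertices of~$P$ to those of~$T$ as follows.
If $j$ is the left child of~$i$ in~$P$, then the image of~$j$ lies in the left subtree of the image of~$i$, and it is the root of that subtree if $e(j)=1$.
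The same holds for right children.
Such a map is automatically injective.
The tree~$T$ \emph{avoids} the pattern if there is no occurrence.

A set of binary trees is \emph{regular} if one can assign to all trees states from a finite set, such that the state of a nonempty tree~$T$ is determined by those of $T^-$ and~$T^+$, and membership is determined by the state.
These are exactly the sets definable in monadic second-order logic~\cite{TW}.

The trees that avoid finitely many given patterns form a regular set, by the dynamic program used in~\cite{GMN} to test containment.
For each pattern vertex~$i$, the state records whether the subpattern at~$i$ occurs at the root of~$T$, and whether it occurs anywhere in~$T$.
The first bit is determined by the bits of the children of~$i$ in $T^-$ and~$T^+$.
The second bit is the disjunction of the first bit and the second bits of~$i$ in $T^-$ and~$T^+$.
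The intermediate edges with $e(j)=1/2$ proposed in~\cite{GMN} are covered by also recording occurrences on the left and right branch starting at the root.

\subsection{Gray codes for regular sets}

\begin{theorem}
\label{thm:trees}
Let $\cT$ be a regular set of binary trees, for instance the set of trees avoiding finitely many given patterns.
There is a constant~$K$ such that the $n$-vertex trees in~$\cT$ can be split into at most $K$ cyclic lists with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Consecutive trees differ by at most $K$ deletions and insertions of vertices, and their Dyck words differ in at most $K$ bits.
\item The Dyck words can be generated in worst-case time~$\cO(1)$ each, using $\cO(n)$ space and $\cO(n)$ time for initialization.
\end{enumerate}
If $\cT$ is given by patterns whose roots all have a right child, or all have a left child, then one list suffices.
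\end{theorem}

The last condition holds for any single pattern with at least two vertices.
It also holds for any set of friendly patterns, since the root of a friendly pattern has a right child.

\begin{proof}
Take the states as nonterminals.
Include the rules $X\to 1X_10X_2$, $X\to 1X_10$, $X\to 10X_2$ and $X\to 10$ whenever the states of the two subtrees determine the state~$X$, where a missing nonterminal stands for the empty tree.
A new start symbol receives copies of the rules of all accepting states.
This is an unambiguous grammar for the Dyck words of the nonempty trees in~$\cT$, and its parse trees are the binary trees themselves, annotated with states.
Theorem~\ref{thm:loopless} gives~(ii) and the bound on the bits.

Every edge of~$\cF^*$ deletes and inserts boundedly many copies of small pumps.
A pump is deleted from a binary tree by first deleting its side subtrees leaf by leaf, and then the vertices on the path to the hole.
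This proves~(i).

Suppose that the roots of all patterns have a right child.
Let $U[T]$ be the tree with left subtree~$T$ and empty right subtree.
No occurrence can use the root of~$U[T]$, so $U[T]\in\cT$ if and only if $T\in\cT$.
Each nonempty tree in~$\cT$ is uniquely of the form $U^j[T]$, where $T\in\cT$ is a single vertex or has a nonempty right subtree.
These trees~$T$ form a regular set, and $\delta(U[T])=1\,\delta(T)\,0$.
So Theorem~\ref{thm:single} applies with $u=1$ and $v=0$.
The new edges in its proof either exchange boundedly many small pumps for copies of~$U$, or replace a subtree of bounded size, so (i) still holds.
For left children we argue symmetrically, with $u=10$ and $v$ empty.
\end{proof}

The first part of the theorem remains true if we also prescribe, as part of the input, the number of vertices whose subtree lies in a given regular set.
Indeed, after refining the states this number is a linear function of the content, so it can be included in~$C'$.
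Examples are the number of leaves and the number of occurrences of a contiguous pattern.

The theorem also applies to the $231$-avoiding permutations that avoid any further finite set of mesh patterns.
Under the bijection with binary trees used in~\cite{GMN}, positions and values correspond to preorder and inorder, and both orders are definable in monadic second-order logic.
Deleting a vertex deletes one entry, so consecutive permutations share a pattern of length at least~$n-K$.

\subsection{Generating functions}

We remark that the same grammar gives an algebraic system for the generating function of any class of pattern-avoiding trees~\cite{CS}, as was asked for in~\cite{GMN}.
For example, it was left open there whether the pattern $(31245,1\text{-}0\text{-})$ is counted by OEIS~A176677.
This pattern occurs at the root of~$T$ exactly when the root of~$T^-$ has a right child and $T^+$ is not a (possibly empty) left path.
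If $F$ counts the avoiding trees, then those that are empty or have no right child at the root are counted by $1+xF$.
Hence
\[ F=1+x(1+xF)F+\frac{x(F-1-xF)}{1-x}=1-\frac{x}{1-x}+2xF+x^2F^2. \]
The coefficients satisfy $t_0=t_1=1$ and $t_{n+1}=2t_n-1+\sum_{i=0}^{n-1}t_it_{n-1-i}$, which is the recurrence given in~\cite{GMN} for that sequence.

\section{Limits of the results}
\label{sec:limits}

As in~\cite{GMN}, we label the vertices of a binary tree in inorder, and we specify a pattern by its preorder sequence and the values of~$e$.
A \emph{slide} is a sequence of rotations that moves one vertex up or down along a right branch.
Whatever its length, it changes at most three child pointers.

\begin{proposition}
\label{prop:limits}
\begin{enumerate}[label=(\roman*)]
\item There is a class of pattern-avoiding binary trees for which one list does not suffice in Theorem~\ref{thm:trees}.
\item There are two unambiguous context-free languages whose intersection violates the conclusion of Theorem~\ref{thm:gray}.
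\item There is a class of pattern-avoiding binary trees in which $\Omega(n)$ of the $n$-vertex trees are each $\Omega(n)$ slides away from all other trees of the class.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only the left path and the right path avoid $(213,11)$, $(132,11)$ and~$(312,11)$.
Their Dyck words $1^n0^n$ and $(10)^n$ differ in at least $n-1$ positions.

(ii) The languages $\{0^k1^k\mid k\ge1\}^+$ and $0^+\{1^k0^k\mid k\ge1\}^*1^+$ are unambiguous, and their intersection is $\{(0^k1^k)^m\mid k,m\ge1\}$.
For $n=2^t$, it has $t$ words of length~$n$, and any two of them differ in $n/2$ positions.

(iii) Forbid $(213,11)$, $(321,11)$ and~$(4123,111)$.
The avoiding trees are the paths that make some number~$a$ of right steps and then alternate left and right steps, where $0\le a<n$.
From the root, the labels of this path~$Z_a$ are $1,\dots,a,n,a+1,n-1,a+2,\dots$.
It has $\lfloor(n-a)/2\rfloor$ left edges, and the labels on each of them sum to $n+a+1$.
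So no other tree of the class shares a left edge with~$Z_a$.
For $a\le n/2$, reaching any other tree of the class therefore takes at least $\lfloor n/4\rfloor/3$ slides.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{itemize}[leftmargin=8mm]
\item Does Theorem~\ref{thm:loopless} hold for inherently ambiguous languages?
For those we obtain only polynomial delay.
\item How small can $K$ be?
In particular, can it be polynomial in the total size of the forbidden tree patterns?
\item Given finitely many tree patterns, can one decide whether a single list suffices?
For orderability of regular languages, the analogous question is answered in~\cite{AM}.
\item Our loopless algorithm maintains the Dyck word of the current tree.
Can a pointer representation be maintained within the same bounds?
\end{itemize}

\end{document}
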